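# A short proof of Michels's theorem on large geodesic periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michels proved that on a compact arithmetic hyperbolic surface, every high spectral window of a certain bounded length contains a Hecke–Maass form with an unusually large period along a given closed geodesic. We give a short proof that uses only textbook tools. It also yields a slightly larger constant in the exponent and applies to windows of any fixed length.

## 1. Introduction

Let $B\subset M_2(\mathbb R)$ be an indefinite quaternion division algebra over $\mathbb Q$, and let $R\subset B$ be an Eichler order of square-free level. Put $R(n)=\{\eta\in R:\det\eta=n\}$ and $\Gamma=R(1)/\pm1$. The quotient $\Gamma\backslash\mathbb H$ is compact. Let $(\phi_j)$ be any orthonormal basis of $L^2(\Gamma\backslash\mathbb H)$ consisting of joint eigenfunctions of the Laplacian, with eigenvalues $\lambda_j\ge0$, and of the Hecke operators $T_n$ with $n$ coprime to $\operatorname{disc}R$.

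Let $\ell=\Gamma_L\backslash L$ be a closed geodesic, of length $|\ell|$. Here $L\subset\mathbb H$ is a geodesic and $\Gamma_L\neq1$ is the group of translations along $L$ that lie in $\Gamma$. Put
$$P_j=\int_\ell\phi_j .$$

### Known results

In mean square, $P_j$ has size $\lambda_j^{-1/4}$ [Z]. Iwaniec and Sarnak [IS] showed that the values of the $\phi_j$ at a CM point are unbounded. Milićević [Mil] strengthened this greatly using Soundararajan's resonance method [So]. For geodesics, Michels [M1, Theorem 1.1] proved that for some $C>0$, as $\lambda\to\infty$,
$$
\max_{|\sqrt{\lambda_j}-\sqrt\lambda|\le C}\lambda_j^{1/4}|P_j|\ \ge\ \exp\left(\frac12\sqrt{\frac{\log\lambda}{\log\log\lambda}}\left(1+O\Big(\frac{\log\log\log\lambda}{\log\log\lambda}\Big)\right)\right).\tag{1}
$$
The sequel [M2] extends his method to higher rank. I know of no improvement of (1) and no other proof of it.

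### What is new

**Theorem.** *Fix any $C>0$ and any $0<\kappa<\kappa_0:=\sqrt{\frac12\log\frac53}=0.505\ldots$. For all sufficiently large $\lambda$,*
$$
\max_{|\sqrt{\lambda_j}-\sqrt\lambda|\le C}\lambda_j^{1/4}|P_j|\ \ge\ \exp\left(\kappa\sqrt{\frac{\log\lambda}{\log\log\lambda}}\right).
$$

Since $(5/3)^2>e$, we have $\kappa_0>1/2$. Taking $\kappa=1/2$ gives (1), with no error term.

The main contribution is the simpler proof. As in [IS, Mil, M1], we compare two spectral averages weighted by the square of a Hecke operator $\sum a_mT_m$, called the resonator. The five technical steps of [M1] are replaced as follows.

| In [M1] | Here |
|---|---|
| A Diophantine count of the elements of $R(n)$ that nearly stabilize $L$ | A nonzero integer has absolute value at least $1$ |
| Stationary phase for three-dimensional orbital integrals, relying on Marshall [Mar] | Van der Corput's lemma for one explicit phase in one variable |
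| Elliptic and hyperbolic terms of the Selberg trace formula, with regulator bounds | A pointwise bound for the kernel |
| The resonator estimate of [Mil], quoted | A self-contained application of Chebyshev's inequality |
| Estimates for the tails of the spectral sums | A test function that is nonpositive outside the window |

Our cruder estimates lose a factor $n^{1/4}$ in the error term for $T_n$. With the usual cut-off $m\le M$ in the resonator, this loss would spoil the constant $1/2$. The key observation is that we can instead cut off according to the size of $m^{1/2}/a_m^2$. This is exactly adapted to the error term, and it more than recovers the loss.

Several devices are borrowed. Unfolding along one copy of $L$ first goes back to Huber [H]; see also [LP]. The invariant $abcd$ in §4 appears in [MMW, LP]. The sparse resonator, with a shifted logarithm in its weights, is in the spirit of Bondarenko and Seip [BS]. The minorant in §6 is familiar from proofs of Ingham's inequality.

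## 2. Notation and standard facts

Implied constants may depend on $R$, $\ell$ and the other fixed data, but never on $\nu$, $n$ or $\eta$. Indices of Hecke operators are always coprime to $\operatorname{disc}R$. Write $\sigma(n)=\sum_{d\mid n}d$ and $\hat g(t)=\int_{\mathbb R} g(\tau)e^{it\tau}d\tau$. Write $\lambda_j=\frac14+t_j^2$, where $t_j\ge0$ apart from finitely many $t_j\in i(0,\frac12]$. A primed sum $\sum'$ omits these exceptions.

After conjugating $B$, we may assume that $L=i\mathbb R_{>0}$. The signed distance $\rho(z)$ from $z$ to $L$ is then given by $\sinh\rho(z)=\operatorname{Re}z/\operatorname{Im}z$. The segment $J=\{ie^s:0\le s\le|\ell|\}$ is a fundamental domain for $\Gamma_L$ on $L$.

The diagonal matrices in $R$ form an order $\mathcal O$ in a real quadratic field, whose norm is $\det$. We have $\Gamma_L=\mathcal O^1/\pm1$, where $\mathcal O^1=\mathcal O\cap R(1)$. Put
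$$r(n)=\#\big(\mathcal O^1\backslash\{\eta\in R(n):\eta L=L\}\big).$$

We use the following textbook facts.

**(F1) Hecke operators** [E]. The set $R(1)\backslash R(n)$ has $\sigma(n)$ elements. The operators $T_n\phi(z)=\sum_{\eta\in R(1)\backslash R(n)}\phi(\eta z)$ are self-adjoint, and
$$T_mT_{m'}=\sum_{d\mid(m,m')}d\,T_{mm'/d^2}.$$
We write $T_n\phi_j=\mu_j(n)\phi_j$. Trivially $|\mu_j(n)|\le\sigma(n)$.

**(F2) The pre-trace formula** [I, §1.8 and Theorem 7.4]. Let $g\in C_c^\infty(\mathbb R)$ be even, let $h=\hat g$, and put
$$k(x)=-\frac1{\pi\sqrt2}\int_x^\infty\frac{g'(\tau)\,d\tau}{\sqrt{\cosh\tau-\cosh x}}\qquad(x\ge0).$$
Then, with absolute and uniform convergence,
$$\sum_jh(t_j)\mu_j(n)\phi_j(z)\overline{\phi_j(w)}=\sum_{\eta\in R(n)/\pm1}k(\operatorname{dist}(\eta z,w)).$$
This is the case $n=1$ with $T_n$ applied in the variable $z$.

**(F3) Van der Corput's lemma** [St, VIII.1.2]. Let $\Phi$ be smooth and real on a compact interval. Suppose that $|\Phi^{(m)}|\ge\delta$ there, where either $m=2$, or $m=1$ and $\Phi'$ is monotone. Then for smooth $W$,
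$$\int We^{i\nu\Phi}\ll(\nu\delta)^{-1/m}\Big(\sup|W|+\int|W'|\Big).$$

**(F4) Displacement** [B, Theorem 7.35.1]. For $\gamma\in SL_2(\mathbb R)$,
$$
\sinh\tfrac12\operatorname{dist}(\gamma z,z)=\big|\tfrac14(\operatorname{tr}\gamma)^2-1\big|^{1/2}\cdot
\begin{cases}\cosh\operatorname{dist}(z,\text{axis of }\gamma)&\text{if $\gamma$ is hyperbolic,}\\ \sinh\operatorname{dist}(z,\text{fixed point of }\gamma)&\text{if $\gamma$ is elliptic.}\end{cases}
$$

**(F5) Split primes** [N, §I.12; MV, §4.3]. The group $G$ of invertible fractional $\mathcal O$-ideals, modulo principal ideals with a generator of positive norm, is finite. Call a prime $p$ *split* if $\big(\frac{\operatorname{disc}\mathcal O}{p}\big)=1$. Then $p\mathcal O=\mathfrak p\bar{\mathfrak p}$ with distinct invertible prime ideals of norm $p$. Mertens's theorem in progressions gives
$$\sum_{p\le x,\ p\text{ split}}\frac1p=\frac12\log\log x+\text{const}+o(1).$$

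We add two trivial observations. Since $B$ is a division algebra and $\det$ takes integer values on $R$,
$$|\det\xi|\ge1\qquad\text{for all nonzero }\xi\in R.\tag{2}$$
Also, for a fixed compact set $\Omega\subset\mathbb H$,
$$\#\{\eta\in R(n):\eta\Omega\cap\Omega\ne\emptyset\}\ll\sigma(n).\tag{3}$$
Indeed, if $\eta$ and $\gamma\eta$ are both counted, with $\gamma\in R(1)$, then $\gamma$ moves a fixed point of $\Omega$ by at most $4\operatorname{diam}\Omega$. By discreteness, each of the $\sigma(n)$ cosets contributes $O(1)$ elements.

## 3. The kernel

Fix a real even function $\psi\in C_c^\infty(\mathbb R)$, supported in $[-\tau_0,\tau_0]$. For $\nu\ge1$ we apply (F2) with
$$g(\tau)=2\psi(\tau)\cos\nu\tau,\qquad h(t)=\hat\psi(t-\nu)+\hat\psi(t+\nu).\tag{4}$$
The kernel $k$ is supported in $[0,\tau_0]$.

**Lemma 1.** *We have $k(0)\ll\nu$, and $k(x)\ll(\nu/\sinh x)^{1/2}$ for $x>0$. Moreover, uniformly for $z\in\mathbb H$,*
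$$f(z):=\int_Lk(\operatorname{dist}(z,w))\,dw=\frac{g(\rho(z))}{\sqrt{\cosh\rho(z)}}+O(\nu^{-1}).$$

*Proof.* The weight $W(\tau)=(\cosh\tau-\cosh x)^{-1/2}$ is positive and decreasing for $\tau>x$. Split the integral defining $k$ at $x+1/\nu$, and integrate the second part by parts. Since $g\ll1$, this gives
$$k(x)\ll\int_x^{x+1/\nu}|g'|\,W\,d\tau+W(x+1/\nu).$$
For $x>0$, use $g'\ll\nu$ and $W(\tau)\le((\tau-x)\sinh x)^{-1/2}$. For $x=0$, use $g'(\tau)\ll\nu^2\tau$ and $W(\tau)\ll1/\tau$. This proves both bounds for $k$.

Now put $x=|\rho(z)|$ and $v=\cosh x$. We may assume $x\le\tau_0$. If $w\in L$ lies at distance $s$ from the foot of the perpendicular from $z$, then $u:=\cosh\operatorname{dist}(z,w)=v\cosh s$. By Fubini's theorem,
$$f(z)=2\int_v^\infty\frac{k(\operatorname{arccosh}u)}{\sqrt{u^2-v^2}}\,du=-\int_x^\infty g'(\tau)E(x,\tau)\,d\tau,$$
where
$$E(x,\tau)=\frac{\sqrt2}\pi\int_v^{\cosh\tau}\frac{du}{\sqrt{(\cosh\tau-u)(u^2-v^2)}}=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{\sqrt{v+\frac12(\cosh\tau-v)\sin^2\alpha}}.$$
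Here we substituted $u=v+(\cosh\tau-v)\sin^2\alpha$. The last expression is smooth in $(x,\tau)\in\mathbb R^2$, and $E(x,x)=v^{-1/2}$. Integrating by parts,
$$f(z)=\frac{g(x)}{\sqrt v}+\int_x^\infty2\psi(\tau)\,\partial_\tau E(x,\tau)\cos\nu\tau\,d\tau.$$
One more integration by parts shows that the last integral is $O(1/\nu)$. ∎

## 4. Two spectral averages

**Proposition 2.** *With $h$ as in (4),*
$$\sum_j{}'\,h(t_j)\mu_j(n)\ll\nu\,\mathbf 1_{n\text{ is a square}}+\nu^{1/2}n^{1/4}\sigma(n),\tag{5}$$
$$\sum_j{}'\,h(t_j)\mu_j(n)|P_j|^2=2\psi(0)|\ell|\,r(n)+O\big(\nu^{-1/2}n^{1/4}\sigma(n)\big).\tag{6}$$

*Proof.* For each of the finitely many imaginary $t_j$, integration by parts gives $h(t_j)\ll1/\nu$. These terms contribute $O(\sigma(n)/\nu)$, so we may work with the full sums.

*Proof of (5).* Put $w=z$ in (F2) and integrate over a bounded fundamental domain $\mathcal F$ for $\Gamma$. A scalar $\eta$ occurs only when $n$ is a square, and it contributes $k(0)\operatorname{vol}\mathcal F\ll\nu$.

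By (3), only $O(\sigma(n))$ other elements $\eta$ contribute. For these, (2) gives
$$|4n-(\operatorname{tr}\eta)^2|=|\det(2\eta-\operatorname{tr}\eta)|\ge1.$$
By (F4) applied to $\eta/\sqrt n$, there is a point $z_\eta$ such that
$$\sinh\operatorname{dist}(\eta z,z)\ge(4n)^{-1/2}\min(1,\operatorname{dist}(z,z_\eta))\qquad\text{for all }z.$$
By Lemma 1, each such $\eta$ therefore contributes
$$\ll\nu^{1/2}n^{1/4}\int_{\mathcal F}\big(1+\operatorname{dist}(z,z_\eta)^{-1/2}\big)\,dz\ll\nu^{1/2}n^{1/4}.$$

*Proof of (6).* Integrate (F2) over $J\times J$ and unfold the integral in $w$:
$$\sum_jh(t_j)\mu_j(n)|P_j|^2=\sum_{\eta\in\mathcal O^1\backslash R(n)}\int_Jf(\eta z)\,dz.$$
A term vanishes unless $\eta J$ comes within distance $\tau_0$ of $L$. In that case we can choose the representative $\eta$ so that $\eta J$ comes within distance $\tau_0$ of $J$. By (3) there are $O(\sigma(n))$ such terms.

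By Lemma 1, each of the $r(n)$ terms with $\eta L=L$ equals $2\psi(0)|\ell|+O(1/\nu)$. Again by Lemma 1, it remains to show that if $\eta L\ne L$ and $\Phi(s)=\rho(\eta(ie^s))$, then
$$\int_0^{|\ell|}\frac{\psi(\Phi(s))}{\sqrt{\cosh\Phi(s)}}\,e^{i\nu\Phi(s)}\,ds\ll\nu^{-1/2}n^{1/4}.\tag{7}$$

Write $\eta=\sqrt n\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Fix once and for all a nonzero $\theta\in\mathcal O$ of trace zero. Then $\theta=\pm\operatorname{diag}(\sqrt D,-\sqrt D)$ with $D$ a positive integer. Put $\delta=(4Dn)^{-1/2}\le\frac12$.

Since $\eta L\ne L$, the matrix $\eta$ is neither diagonal nor antidiagonal. So $\theta\eta-\eta\theta$ and $\theta\eta+\eta\theta$ are nonzero elements of $R$. Their determinants are $4Dn\,bc$ and $-4Dn\,ad$. By (2), both $|bc|$ and $|ad|$ are at least $\delta^2$. As $ad-bc=1$, one of them is at least $\frac12$. Hence
$$|4abcd|\ge2\delta^2.\tag{8}$$

A direct computation gives $\sinh\Phi(s)=ac\,e^s+bd\,e^{-s}$. Thus $X=\sinh\Phi$ satisfies $X''=X$ and $X^2-X'^2=4abcd$. In terms of $\Phi$,
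$$\Phi''=(1-\Phi'^2)\tanh\Phi,\qquad(\tanh^2\Phi-\Phi'^2)\cosh^2\Phi=4abcd.\tag{9}$$
If $|\Phi'|$ and $|\tanh\Phi|$ were both at most $\delta$ at some point, the second identity would give $|4abcd|\le\delta^2/(1-\delta^2)\le\frac43\delta^2$, contrary to (8). So, by the first identity,
$$|\Phi'(s)|\le\delta\quad\Longrightarrow\quad|\Phi''(s)|\ge\tfrac34\delta.$$

Since $\rho$ is $1$-Lipschitz, $|\Phi'|\le1$. Hence the amplitude in (7) and its derivative are $O(1)$. Also, $\sinh\Phi$ has at most one zero, so by (9) the function $\Phi''$ changes sign at most once.

We can therefore cut $[0,|\ell|]$ into at most six intervals, on each of which $\Phi'$ is monotone and either $|\Phi'|\ge\delta$ throughout or $|\Phi''|\ge\frac34\delta$ throughout. If $\nu\delta\ge1$, then (F3) bounds the integral in (7) by $O((\nu\delta)^{-1/2})$. If $\nu\delta<1$, the same bound is trivial. This proves (7). ∎

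## 5. The resonator

**Proposition 3.** *Fix $0<\beta<\log\frac53$. For all large $\nu$ there are a finite real linear combination $A$ of Hecke operators and a number $U\ge1$ such that $A^2=\sum_nb_nT_n$, with $b_n\ge0$ and*
$$\sum_{n\text{ square}}b_n\le U,\qquad\sum_nb_n\,n^{1/4}\sigma(n)\le\nu^{1/2}U,\tag{10}$$
$$\sum_nb_n\,r(n)\ge U\exp\left(2\sqrt{\frac{\beta\log\nu}{\log\log\nu}}\right).\tag{11}$$

*Proof.* **Step 1: the weights.** For $K>1$ put
$$I=\int_1^K\frac{du}{u(\frac52u-1)}=\log\frac{5-2/K}{3}.$$
Fix $K$ large and $\varepsilon>0$ small, so that $(1-2\varepsilon)I>\beta$.

Put $y=\log\nu$. In this proof $p$ runs over the split primes in $(y,y^K]$. For large $\nu$, none of them divides $\operatorname{disc}R$. Define
$$w_p=\log\frac{p^{5/2}}y,\qquad S=\sum_p\frac1{pw_p},\qquad\Lambda=\sqrt{\frac{(\frac12-\varepsilon)y}{S}},\qquad a_p=\frac\Lambda{pw_p}.$$
We have $w_p\asymp\log y$. By (F5) and partial summation, with $p=y^u$, we have $\sum_p1/p\ll1$ and $S\sim I/(2\log y)$. Hence $\Lambda^2\asymp y\log y$ and $pa_p^2\ll1/\log y$. Moreover,
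$$\sum_ppa_p^2w_p=(\tfrac12-\varepsilon)y,\qquad\sum_pa_pw_p=o(y),\qquad\sum_pa_p=\Lambda S\sim\frac12\sqrt{\frac{(1-2\varepsilon)Iy}{\log y}}.\tag{12}$$

Put
$$U=\prod_p\big(1+(p+1)a_p^2\big),\qquad V=\prod_p\big(1+pa_p^2+4a_p\big).$$
The first formula in (12) gives $\log U\ll y/\log y$. The third gives
$$\log\frac VU=\sum_p\log\Big(1+\frac{4a_p-a_p^2}{1+(p+1)a_p^2}\Big)\sim4\sum_pa_p\sim2\sqrt{\frac{(1-2\varepsilon)Iy}{\log y}}.\tag{13}$$

**Step 2: the cut-off.** For $m$ dividing $\prod_pp$, put $a_m=\prod_{p\mid m}a_p$ and $q(m)=m^{1/2}/a_m^2$. Define
$$\mathcal M=\{m:q(m)\le\nu^{1/2}/U\},\qquad A=\sum_{m\in\mathcal M}a_mT_m.$$
The function $q$ is multiplicative, and uniformly in $p$,
$$\log q(p)=w_p+\log(yw_p^2/\Lambda^2)=w_p+O(\log\log y)\sim w_p.\tag{14}$$
In particular $q(p)>1$, so $\mathcal M$ is closed under taking divisors.

By (F1), $A^2=\sum b_nT_n$, where $b_n$ is the sum of $d\,a_ma_{m'}$ over all $m,m'\in\mathcal M$ and $d\mid(m,m')$ with $mm'/d^2=n$. Such an $n$ is a square only if $m=m'$. Therefore
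$$\sum_{n\text{ square}}b_n=\sum_{m\in\mathcal M}a_m^2\sigma(m)\le U.$$
Next, applying (F1) to the constant function gives $\sum_{d\mid(m,m')}d\,\sigma(mm'/d^2)=\sigma(m)\sigma(m')$. Since $mm'/d^2\le mm'$,
$$\sum_nb_nn^{1/4}\sigma(n)\le\Big(\sum_{m\in\mathcal M}a_mm^{1/4}\sigma(m)\Big)^2=\Big(\sum_{m\in\mathcal M}q(m)^{1/2}a_m^2\sigma(m)\Big)^2\le\frac{\nu^{1/2}}U\,U^2.$$
This proves (10).

**Step 3: the main term.** Suppose $dn\in\mathcal M$, and let $\omega(n)$ be the number of prime factors of $n$. Each of the $2^{\omega(n)}$ factorizations $n=n'n''$ gives a pair $m=dn'$, $m'=dn''$ in $\mathcal M$, which contributes $d\,a_d^2a_n$ to $b_n$. Thus
$$\sum_nb_nr(n)\ge\sum_{d,n:\ dn\in\mathcal M}d\,a_d^2\,2^{\omega(n)}a_n\,r(n).\tag{15}$$

Independently for each $p$, choose a random ideal $\mathfrak a_p$ equal to
$$\mathcal O,\quad p\mathcal O,\quad\mathfrak p,\quad\bar{\mathfrak p}\qquad\text{with probabilities proportional to}\qquad1,\quad pa_p^2,\quad2a_p,\quad2a_p.$$
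Write $\prod_p\mathfrak a_p=d\,\mathfrak n$, where $d$ is the product of the primes with $\mathfrak a_p=p\mathcal O$. Let $n$ be the norm of $\mathfrak n$. The outcome $(d,\mathfrak n)$ has probability $V^{-1}d\,a_d^2\,2^{\omega(n)}a_n$.

If the class $[\mathfrak n]\in G$ is trivial, then $\mathfrak n=\xi\mathcal O$ with $\xi\in\mathcal O\cap R(n)$, and $\xi L=L$. Distinct ideals give distinct orbits $\mathcal O^1\xi$. So at most $r(n)$ ideals $\mathfrak n$ of norm $n$ have trivial class, and (15) yields
$$\sum_nb_nr(n)\ge V\big(\mathbb P([\mathfrak n]=1)-\mathbb P(dn\notin\mathcal M)\big).\tag{16}$$

Since $[\bar{\mathfrak p}]=[\mathfrak p]^{-1}$, orthogonality of the characters of $G$ gives
$$\mathbb P([\mathfrak n]=1)=\frac1{|G|}\sum_{\chi}\prod_p\frac{1+pa_p^2+4a_p\operatorname{Re}\chi(\mathfrak p)}{1+pa_p^2+4a_p}\ge\frac1{|G|}.$$
Indeed, every factor is positive because $4a_p<1$, and the product for the trivial character equals $1$.

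Finally, $Z=\log q(dn)=\sum_p\mathbf 1_{p\mid dn}\log q(p)$ is a sum of independent nonnegative random variables, each of size $O(\log y)$. By (12) and (14),
$$\mathbb EZ\le\sum_p(pa_p^2+4a_p)\log q(p)=(\tfrac12-\varepsilon+o(1))y,\qquad\operatorname{Var}Z\ll(\log y)\,\mathbb EZ\ll y\log y.$$
The event $dn\notin\mathcal M$ says that $Z>\frac12y-\log U=(\frac12-o(1))y$. By Chebyshev's inequality, it has probability $O((\log y)/y)=o(1)$.

So (16) gives $\sum b_nr(n)\ge V/(2|G|)$ for large $\nu$. Since $(1-2\varepsilon)I>\beta$, the bound (11) now follows from (13). ∎

## 6. Proof of the Theorem

Choose a real even $\psi_0\in C_c^\infty(\mathbb R)$ with $\|\psi_0'\|_2<C\|\psi_0\|_2$. Any sufficiently dilated even bump function will do. Put
$$\psi_+=\psi_0*\psi_0,\qquad\psi_-=\psi_++C^{-2}\psi_+''.$$
For real $t$ we have $\hat\psi_+(t)\ge0$ and $\hat\psi_-(t)=(1-t^2/C^2)\hat\psi_+(t)$. Also
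$$\psi_-(0)=\|\psi_0\|_2^2-C^{-2}\|\psi_0'\|_2^2>0.$$

Write $\lambda=\frac14+\nu^2$ with $\nu>C$ large, and let $h_\pm$ correspond to $\psi_\pm$ as in (4). On $[0,\infty)$ we have $h_+\ge0$ and $h_-\le h_+$, and $h_-(t)\le0$ whenever $|t-\nu|>C$.

Fix $\beta$ with $2\kappa^2<\beta<\log\frac53$. Take $A$ and $U$ from Proposition 3, and let $A_j\in\mathbb R$ be the eigenvalue of $A$ on $\phi_j$. Then $A_j^2=\sum_nb_n\mu_j(n)$. Let $Q$ be the maximum of $|P_j|^2$ over the real $t_j$ with $|t_j-\nu|\le C$, with $Q=0$ if there are none. By the properties of $h_\pm$,
$$\sum_j{}'\,h_-(t_j)A_j^2|P_j|^2\ \le\ Q\sum_j{}'\,h_+(t_j)A_j^2.$$

By (5) and (10), the right side is $O(Q\nu U)$. By (6) and (10), the left side equals
$$2\psi_-(0)|\ell|\sum_nb_nr(n)+O(U).$$
Hence (11) gives, for large $\nu$,
$$\nu Q\gg\exp\left(2\sqrt{\frac{\beta\log\nu}{\log\log\nu}}\right).$$

In particular $Q>0$. An index $j$ attaining $Q$ satisfies $|\sqrt{\lambda_j}-\sqrt\lambda|\le|t_j-\nu|\le C$ and $\lambda_j^{1/4}\sim\nu^{1/2}$. Since $\log\nu\sim\frac12\log\lambda$,
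$$\lambda_j^{1/4}|P_j|\ge\exp\left(\Big(\sqrt{\beta/2}+o(1)\Big)\sqrt{\frac{\log\lambda}{\log\log\lambda}}\right).$$
As $\sqrt{\beta/2}>\kappa$, the Theorem follows. ∎
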